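\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Oscillations in an SIS reaction-diffusion model]
{High-risk zones and sustained oscillations in an SIS epidemic reaction-diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SIS reaction-diffusion model of Allen, Bolker, Lou and Nevai has exactly one endemic equilibrium when its basic reproduction number exceeds one. They conjectured in 2008 that this equilibrium is globally attracting. We disprove the conjecture in every smooth bounded domain of every dimension. If the ratio $d_S/d_I$ of the diffusion rates is small, then suitable time-independent transmission and recovery rates make the equilibrium unstable, so that generic solutions do not converge. Time-periodic solutions also occur, and on an interval they can be stable. The construction keeps the high-risk region just above criticality. We also find domains in which the conjecture fails for all large $d_S/d_I$. In contrast, the equilibrium is always locally asymptotically stable when $1/2\le d_S/d_I\le5$.
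\end{abstract}

\maketitle

\section{Introduction}
\subsection{The model and the conjecture}
The persistence of a disease depends both on the local risk of infection and on the movement of its hosts. To study the two together, Allen, Bolker, Lou and Nevai \cite{ABLN} proposed the system
\begin{equation}\label{sis}
\left\{
\begin{array}{ll}
S_t=d_S\Delta S-\beta(x)\dfrac{SI}{S+I}+\gamma(x)I, & t>0,\ x\in\Omega,\\[2mm]
I_t=d_I\Delta I+\beta(x)\dfrac{SI}{S+I}-\gamma(x)I, & t>0,\ x\in\Omega,\\[2mm]
\partial_\nu S=\partial_\nu I=0, & t>0,\ x\in\partial\Omega.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $S$ and $I$ are the densities of susceptible and infected individuals, and $d_S,d_I>0$. The transmission rate $\beta$ and the recovery rate $\gamma$ are positive H\"older continuous functions on $\overline\Omega$. Solutions are global and bounded (see \cite{PZ}), and they preserve the set
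\[
X_M=\Big\{(S,I)\in C(\overline\Omega)^2:\ S,I>0 \text{ on }\overline\Omega,\ \int_\Omega(S+I)=M\Big\}.
\]
Positive multiples of solutions are solutions, so the value of $M>0$ plays no role.

Let $\lambda_1$ be the principal Neumann eigenvalue of $-d_I\Delta-(\beta-\gamma)$. The basic reproduction number $\cR_0$ of \cite{ABLN} is such that $1-\cR_0$ has the sign of $\lambda_1$. The following facts are proved there.
\begin{itemize}
\item If $\cR_0<1$, all solutions tend to the disease-free equilibrium $(M/|\Omega|,0)$.
\item If $\cR_0>1$, there is exactly one other nonnegative steady state of mass $M$. It is positive, and it is called the {\it endemic equilibrium}.
\end{itemize}
The same paper raised the following conjecture.

\smallskip
\noindent{\bf Conjecture.} {\it If $\cR_0>1$, every solution starting in $X_M$ converges to the endemic equilibrium.}
\smallskip

Peng and Liu \cite{PL} proved it when $d_S=d_I$, and when $\beta/\gamma$ is constant. Much work has since been done on the profile of the equilibrium and on variants with seasonality, advection or mass-action incidence; see, for instance, \cite{CL,DW,Pe,PZ}. For \eqref{sis} with general coefficients, however, we know of no counterexample, and of no proof of even local stability.

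A similar eigenvalue threshold appears in conservation models. Du, Peng and Sun \cite{DPS} placed a protection zone with Fisher-KPP growth in a habitat where small populations decline. By joining explicit solutions across the interfaces, they found the critical size at which the principal eigenvalue changes sign, both for one zone and for separate zones. (Periodic arrangements of such patches are studied in \cite{GHZZ}.) In \eqref{sis}, the high-risk set $\{\beta>\gamma\}$ is a protection zone for the pathogen.

In our construction, we choose the principal eigenfunction first, read off the zone for which it is exactly critical, and then make that zone slightly supercritical. The infected population then has a rigid profile, while its size is very sensitive to the supply of susceptibles. This supply arrives by diffusion, with a lag that the choice of zone controls. No theorem of \cite{DPS} is needed in the proofs.

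Two older ideas are also involved. Hethcote, Stech and van den Driessche \cite{HSV} showed that a lag, produced by a chain of at least three immune classes, can make an epidemic oscillate. Fiedler and Pol\'a\v cik \cite{FP} used a nonlocal term of rank one to produce complex eigenvalues and complicated dynamics in a scalar diffusion equation. System \eqref{sis} has no immune class and no nonlocal term, but both effects will appear in it as limits.

\subsection{Statement of the main results}
Throughout, we write
\[
\rho=d_S/d_I.
\]
By the {\it eigenvalues} of the endemic equilibrium we mean those of the linearization of \eqref{sis}, acting on perturbations of zero total mass. We say that {\it generic oscillation} happens if, for a residual set of initial data in $X_M$, the solution has no limit in $C(\overline\Omega)^2$ as $t\to\infty$.

Our first result shows that the conjecture is false in every habitat.

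\begin{thm}\label{thm:small}
Let $\Omega\subset\R^n$, $n\ge1$, be any smooth bounded domain, and let $m\ge1$. There is $\rho_0>0$ such that, whenever $d_S/d_I<\rho_0$, each of the following holds for some positive $\beta,\gamma\in C^\infty(\overline\Omega)$ with $\cR_0>1$.
\begin{itemize}
\item[(I)] (Instability) The endemic equilibrium has at least $2m$ eigenvalues with positive real part, and generic oscillation happens.
\item[(II)] (Periodic solutions) System \eqref{sis} has a positive, nonstationary, time-periodic solution.
\item[(III)] (Stable periodic solutions) If $n=1$, there is such a solution which is orbitally asymptotically stable in $X_M$.
\end{itemize}
\end{thm}

Illness often reduces mobility, so one may hope to save the conjecture by assuming $d_I<d_S$. This is not possible.

\begin{thm}\label{thm:large}
For every $n\ge2$ there are a smooth bounded domain $\Omega\subset\R^n$ and $\rho_1>0$ with the following property. Whenever $d_S/d_I>\rho_1$, there are positive $\beta,\gamma\in C^\infty(\overline\Omega)$ with $\cR_0>1$ for which the endemic equilibrium has an eigenvalue with positive real part and generic oscillation happens.
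\end{thm}

Between these two regimes lies a range of stability which does not depend on the dimension, the domain or the coefficients.

\begin{thm}\label{thm:medium}
If $\cR_0>1$ and $1/2\le d_S/d_I\le5$, then all eigenvalues of the endemic equilibrium have negative real part. Hence it is locally asymptotically stable in $X_M$.
\end{thm}

\begin{remark} We point out the limits of these statements.
\begin{itemize}
\item[\rm(i)] In Theorems \ref{thm:small} and \ref{thm:large}, the functions $\beta,\gamma$ depend on the diffusion rates.
\item[\rm(ii)] Theorem \ref{thm:medium} is local, and we do not claim that $1/2$ and $5$ are optimal.
\end{itemize}
\end{remark}

Section 2 rewrites the system around a prescribed equilibrium and collects two dynamical tools. The three theorems are proved in Sections 3, 4 and 5, in the order stated. Section 6 discusses their epidemiological meaning.

\section{Some preliminary results}

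After rescaling time, we assume from now on that $d_S=1$ and $d_I=1/\rho$. All elliptic operators on $\Omega$ carry the Neumann condition. We write $\|\cdot\|$ for the $L^2$ norm and $\Pi$ for the orthogonal projection onto functions of mean zero.

\subsection{Stationary solutions}
At an endemic equilibrium, $S+I/\rho$ is harmonic and hence constant. We normalize this constant to be $1$. The equilibrium is then $(\sigma,\rho J)$, where $0<J<1$ and $\sigma=1-J$. Set
\[
N_*=\sigma+\rho J,\qquad K=\frac{\rho^2\beta J^3}{N_*^2},\qquad \cA w=-\operatorname{div}(J^2\nabla w).
\]
We shall use $J$ and $K$ as the data, in place of $\beta$ and $\gamma$.

\begin{lem}\label{lem:data}
Let $J,K\in C^\infty(\overline\Omega)$ satisfy $0<J<1$, $K>0$, $\partial_\nu J=0$ and
\begin{equation}\label{adm}
K\sigma N_*+\rho J^2\Delta J>0\quad\text{on }\overline\Omega.
\end{equation}
Then the functions
\[
\beta=\frac{KN_*^2}{\rho^2J^3},\qquad
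\gamma=\frac{K\sigma N_*+\rho J^2\Delta J}{\rho^2J^3}
\]
are smooth and positive, $\cR_0>1$, and $(\sigma,\rho J)$ is the endemic equilibrium.
\end{lem}

\begin{proof}
We have $\Delta J+\rho J(\beta\sigma/N_*-\gamma)=0$ and $\Delta(\sigma+J)=0$. These are the stationary equations. Moreover,
\begin{equation}\label{zone}
\rho(\beta-\gamma)=-\frac{\Delta J}{J}+\frac{KN_*}{J^2}.
\end{equation}
Using $J$ in the Rayleigh quotient therefore gives $\lambda_1<0$.
\end{proof}

For a positive solution of \eqref{sis}, define $w,p,v$ by
\[
I=\rho J(1+w),\qquad S+I/\rho=1+p,\qquad v=p-w.
\]
Then
\[
S+I=N_*(1+w)+v,\qquad
\frac{\rho J}{N_*}-\frac{I}{S+I}=\frac{\rho Jv}{N_*(S+I)}.
\]
The sum of the two equations in \eqref{sis}, and the second equation multiplied by $J$, become
\begin{equation}\label{nonlin}
\left\{
\begin{array}{l}
p_t-\Delta p=(1-\rho)Jw_t,\\[1mm]
\rho J^2w_t+\cA w=K\Big(v-\dfrac{v^2}{N_*(1+w)+v}\Big).
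\end{array}
\right.
\end{equation}
The perturbation has zero mass exactly when $\int_\Omega(p-(1-\rho)Jw)=0$. Thus $z$ is an eigenvalue if and only if the system
\begin{equation}\label{lin}
zp-\Delta p=(1-\rho)zJw,\qquad \rho zJ^2w+\cA w=K(p-w)
\end{equation}
has a nontrivial solution of zero mass. The number $z=0$ is never an eigenvalue. Indeed, in that case $p$ is constant and $w=p$, so the mass is $p\int_\Omega N_*$.

Let $\mu_\Omega$ be the first positive eigenvalue of $-\Delta$, and put
\[
G_z=z(z-\Delta)^{-1},\qquad \mathbb H=\{z\in\C:\ \re z>-\mu_\Omega\}.
\]
The operators $G_z$ extend holomorphically to $\mathbb H$, with $G_0$ the mean value, and $G_z1=1$. For $\re z\ge0$ they are contractions of $L^2$, and they tend strongly to the identity as $|z|\to\infty$. For $z\in\mathbb H$, the first equation of \eqref{lin} and the mass condition together say that
\begin{equation}\label{p}
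p=(1-\rho)G_z(Jw).
\end{equation}

\subsection{Two general results on oscillation}
We use the Hopf bifurcation theorem in the following form; see \cite{CR}, \cite{He} and \cite[Chapter I]{Ki}.

\begin{thm}\label{thm:hopf}
Let $\beta,\gamma$ and the endemic equilibrium depend smoothly on a real parameter $\tau$. Suppose that at $\tau=\tau_0$
\begin{itemize}
\item[(a)] $i\omega_0$, with $\omega_0>0$, is an algebraically simple eigenvalue, and its continuation satisfies $\re z'(\tau_0)\ne0$;
\item[(b)] $il\omega_0$ is not an eigenvalue for $l=0,2,3,\dots$.
\end{itemize}
Then a smooth branch of nonstationary periodic solutions bifurcates from the equilibrium in the direction of the eigenfunction. The solution of small amplitude $s$ has parameter $\tau(s)=\tau_0+O(s^2)$ and frequency $\omega(s)=\omega_0+O(s^2)$. It is orbitally asymptotically stable if, in addition, all eigenvalues other than $\pm i\omega_0$ have negative real part and $\lim_{s\to0}s^{-2}\re z(\tau(s))>0$.
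\end{thm}

The second result follows from the usual cone argument at an unstable equilibrium.

\begin{prop}\label{prop:generic}
If the endemic equilibrium has an eigenvalue with positive real part, then generic oscillation happens.
\end{prop}

\begin{proof}
The limit of a convergent solution is a nonnegative steady state. If it were disease-free, then $\beta S/(S+I)\ge\beta+\lambda_1/2$ for large $t$. Comparison with the principal eigenfunction would make $I$ grow exponentially. So the limit must be the endemic equilibrium.

Let $\Phi$ be the time-one map on $X_M$, and let $L$ be its derivative at this equilibrium. The operator $L$ is compact. Split the space of continuous pairs of zero mass as $Y_+\oplus Y_-$, where $Y_+\neq\{0\}$ corresponds to the spectrum outside the closed unit disc. In suitable equivalent norms,
\[
|Ly_+|\ge a|y_+|,\qquad |Ly_-|\le b|y_-|,\qquad a>b>1.
\]
Put $|y|=\max\{|y_+|,|y_-|\}$. Choose a closed ball around the equilibrium on which $\Phi-L$ has Lipschitz constant at most $(a-b)/2$. Let $Z$ be the closed set of points whose forward iterates stay in this ball.

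If the difference $y$ of two points of the ball satisfies $|y_+|\ge|y_-|$, then so does the difference of their images, and its norm is at least $\frac{a+b}2|y|$. Therefore all differences of points of $Z$ lie in the proper closed cone $\{|y_+|\le|y_-|\}$. If $\Phi^{-l}(Z)$ had an interior point for some $l\ge1$, the range of $D\Phi^l$ at that point would lie in this cone.

But this range is dense. To see it, let $U(t,t')$ be the evolution operator of the system linearized along the solution. The adjoint system has a self-adjoint principal part and bounded coefficients of order zero, so it has the backward uniqueness property \cite{LM}. Hence the image of $C(\overline\Omega)^2$ under $U(t,0)$ is dense in $L^2$. By parabolic smoothing, the uniform closure of its image under $U(l,0)$ contains $U(l,t)y$ for every continuous $y$ and every $0<t<l$. Letting $t\to l$ shows that it contains $y$. Since $U(l,0)$ preserves mass, density also holds within the pairs of zero mass.

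Thus each $\Phi^{-l}(Z)$ is closed and nowhere dense. Every convergent solution starts in one of these countably many sets.
\end{proof}

\section{A nearly critical zone: Proof of Theorem \ref{thm:small}}

In this section $k$ and $\sigma$ are smooth on $\overline\Omega$, with $k>0$, $0<\sigma<1$ and $\partial_\nu\sigma=0$. We take
\[
\rho=\eps^2,\qquad J=1-\sigma,\qquad K=\eps k.
\]
Condition \eqref{adm} holds for small $\eps>0$, so Lemma \ref{lem:data} provides $\beta$ and $\gamma$. By \eqref{zone},
\[
(\beta-\gamma)/d_I=-\Delta J/J+O(\eps).
\]
The zone is therefore within $O(\eps)$ of a critical one whose principal eigenfunction is $J$. We allow $\sigma$ to depend smoothly on a parameter $\tau$ in a compact interval. All statements are uniform in $\tau$.

\subsection{An eigenvalue problem}
For small $\eps$, the eigenvalues are governed by the function
\begin{equation}\label{F}
F(z)=F_\sigma(z)=\int_\Omega k\,G_z\sigma=\int_\Omega\sigma\,G_zk,\qquad z\in\mathbb H.
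\end{equation}
Note that $F(0)>0$.

\begin{lem}\label{lem:reduction}
The following assertions hold.
\begin{itemize}
\item[(i)] On any open set $\mathcal O\Subset\mathbb H$ there is, for small $|\eps|$, a function $D(z,\eps,\tau)$ which is holomorphic in $z$, smooth in all variables, and equal to $F$ at $\eps=0$. For $\eps>0$ its zeros are the eigenvalues in $\mathcal O$, and a simple zero is an algebraically simple eigenvalue.
\item[(ii)] The eigenvalues with $\re z\ge0$ stay bounded as $\eps\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{p}, the eigenvalue problem is $\cA w+\eps\cB w=0$, where
\[
\cB w=k\big(w-(1-\eps^2)G_z(Jw)\big)+\eps zJ^2w.
\]
The operator $\cA$ is invertible on functions of mean zero. Hence $\cQ=(\cA+\eps\Pi\cB)^{-1}\Pi$, with the inverse taken on that subspace, is bounded from $L^2$ to $H^2$ for small $|\eps|$. It is holomorphic in $z$ and smooth in all parameters.

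Let $c$ be the mean of $w$. For $\eps>0$, the equation
\begin{equation}\label{inhom}
\cA w+\eps\cB w=\eps g
\end{equation}
is equivalent to its projection by $\Pi$ together with its integral. These read
\begin{equation}\label{LS}
w=c+\eps\cQ(g-c\,\cB1),\qquad cD=\int_\Omega g-\eps\int_\Omega\cB\cQ g,
\end{equation}
where
\[
D=\int_\Omega\cB1-\eps\int_\Omega\cB\cQ\cB1.
\]
At $\eps=0$ we have $D=\int_\Omega k(1-G_zJ)=F$. Taking $g=0$ shows that the eigenvalues are the zeros of $D$, and that they are geometrically simple.

Suppose that an eigenvalue $z_0$ has a Jordan chain of length two. The chain gives a pair $(p,w)$, affine in $z$ and nonzero at $z_0$, which has zero mass and solves \eqref{lin} up to $O(|z-z_0|^2)$. Then \eqref{LS} gives $c(z)D=O(|z-z_0|^2)$ with $c(z_0)\ne0$. So $z_0$ is a multiple zero.

(ii) Suppose that there are eigenvalues with $\re z\ge0$ and $|z|\to\infty$ along a sequence $\eps\to0$. We may assume that $\tau$ converges. Normalize $\|w\|=1$, so that $\|p\|\le1$ by \eqref{p}. Testing the second equation of \eqref{lin} with $\overline w$ and taking real parts gives $\|J\nabla w\|^2\le\eps\max k$. Along a subsequence, $w$ therefore tends in $L^2$ to a constant $c\ne0$. By \eqref{p}, $p\to cJ$. Integrating the same equation gives
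\[
\eps z\int_\Omega J^2w=\int_\Omega k(p-w)\longrightarrow-c\int_\Omega k\sigma.
\]
Thus $\eps z$ tends to a negative number, which is a contradiction.
\end{proof}

\subsection{Sufficient conditions for oscillation}

\begin{lem}\label{lem:suff}
The following assertions hold for all small $\eps>0$.
\begin{itemize}
\item[(i)] If $F$ has $m$ distinct zeros in the open first quadrant, then there are at least $2m$ eigenvalues with positive real part.
\item[(ii)] Suppose that at $\tau=\tau_0$ the function $F$ has a simple zero $i\omega_0$, with $\omega_0>0$, and that
\[
\re\frac{\partial_\tau F(i\omega_0)}{F'(i\omega_0)}\ne0,\qquad
F(il\omega_0)\ne0\quad\text{for all integers }l\ge2.
\]
Then conditions (a) and (b) of Theorem \ref{thm:hopf} hold at a point $(\tau_\eps,\omega_\eps)$ which tends to $(\tau_0,\omega_0)$ as $\eps\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (i) follows from Lemma \ref{lem:reduction}(i), Hurwitz's theorem and complex conjugation.

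For (ii), the implicit function theorem gives a simple zero $z(\tau,\eps)$ of $D$ near $i\omega_0$, with $\re\partial_\tau z\ne0$. Applying it again gives $\tau_\eps$ with $z(\tau_\eps,\eps)=i\omega_\eps$. Lemma \ref{lem:reduction}(ii) excludes the eigenvalues $il\omega_\eps$ for all $l$ beyond a bound independent of $\eps$. The finitely many remaining values of $l$ are excluded by the continuity of $D$.
\end{proof}

We next give a criterion for stability. Let $[\,\cdot\,]_l$ denote the coefficient of $e^{il\theta}$ in a $2\pi$-periodic function of $\theta$. In the situation of Lemma \ref{lem:suff}(ii), define at $\tau=\tau_0$
\begin{gather*}
w_1=2\cos\theta,\qquad v_1=-2\re\big(e^{i\theta}G_{i\omega_0}\sigma\big),\\
v_2=\sum_{l=0,\pm2}e^{il\theta}\,\frac{G_{il\omega_0}\sigma}{F(il\omega_0)}\int_\Omega\frac{k\,[v_1^2]_l}{\sigma},
\end{gather*}
and
\begin{equation}\label{Gamma}
\Gamma=\int_\Omega k\Big[\frac{v_1^2(\sigma w_1+v_1)}{\sigma^2}-\frac{2v_1v_2}{\sigma}\Big]_1.
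\end{equation}

\begin{lem}\label{lem:stable}
Let $n=1$, and assume the hypotheses of Lemma \ref{lem:suff}(ii). Suppose that $\pm i\omega_0$ are the only zeros of $F$ with $\re z\ge0$, and that $\re\big(\Gamma/F'(i\omega_0)\big)<0$. Then, for all small $\eps>0$, the bifurcating solutions of small amplitude are orbitally asymptotically stable.
\end{lem}

\begin{proof}
By Lemma \ref{lem:reduction} and Hurwitz's theorem, $\pm i\omega_\eps$ are the only eigenvalues with $\re z\ge0$ at $\tau=\tau_\eps$. It remains to find the direction of the branch.

Write the periodic solutions as functions of $\theta=\omega(s)t$. The $w$-component of the eigenfunction has nonzero mean, by \eqref{LS}. We may thus fix the phase and the amplitude by requiring that $[w]_1$ have mean $s$. By \eqref{nonlin}, each $[w]_l$ solves \eqref{inhom} with $z=il\omega(s)$ and $g=k[\mathcal N]_l$, where
\[
\mathcal N=-\frac{v^2}{N_*(1+w)+v}
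=-\frac{v^2}{N_*}+\frac{v^2(N_*w+v)}{N_*^2}+O(s^4).
\]

Expand $w=sw_1^\eps+s^2w_2^\eps+O(s^3)$, and expand $v$ in the same way. The terms of first order contain only the modes $\pm1$, and they are given by \eqref{LS} with $c=1$ and $g=0$. By nonresonance and our normalization, the terms of second order contain only the modes $0,\pm2$. They are given by \eqref{LS} with $g=-k[(v_1^\eps)^2]_l/N_*$. In each mode, $v$ is recovered from $w$ by \eqref{p}.

Since $F(0)$ and $F(\pm2i\omega_0)$ are nonzero, these finitely many formulas are continuous at $\eps=0$ in $H^2(\Omega)\subset C(\overline\Omega)$. At $\eps=0$ they reduce to
\[
w=c,\qquad cF(z)=\int_\Omega g,\qquad v=-c\,G_z\sigma.
\]
Hence $(w_1^\eps,v_1^\eps,v_2^\eps)\to(w_1,v_1,v_2)$ uniformly as $\eps\to0$.

The coefficient $[\mathcal N]_1$ is of order $s^3$. The second equation of \eqref{LS} for $l=1$, divided by $s$, therefore gives
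\[
D(i\omega(s),\eps,\tau(s))=\Gamma_\eps s^2+O(s^3),
\qquad\text{where }\Gamma_\eps\to\Gamma\text{ as }\eps\to0.
\]
The left side equals $\partial_zD\cdot\big(i\omega(s)-z(\tau(s),\eps)\big)+O(s^4)$, with $\partial_zD$ evaluated at the bifurcation point. Consequently
\[
\lim_{s\to0}s^{-2}\re z(\tau(s),\eps)=-\re\frac{\Gamma_\eps}{\partial_zD}.
\]
This is positive for small $\eps$, and Theorem \ref{thm:hopf} applies.
\end{proof}

\subsection{Choice of the zone}
We now place the zeros of $F$. Formula \eqref{F} is linear in $\sigma$, and we use it for arbitrary real $\sigma$.

\begin{lem}\label{lem:onto}
Let $a\ge m$ and $\zeta_l=a+il$ for $1\le l\le m$. There are $\delta>0$ and a positive $k\in C^\infty(\overline\Omega)$, not real analytic in $\Omega$, such that, with $z_l=\zeta_l^2/\delta^2$,
\begin{equation}\label{onto}
\big\{(F_\psi(z_1),\dots,F_\psi(z_m)):\ 0\le\psi\in C_c^\infty(\Omega)\big\}=\C^m.
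\end{equation}
In particular, $F_\sigma(z_1)=\dots=F_\sigma(z_m)=0$ for some smooth $\sigma$ with $0<\sigma<1$ and $\partial_\nu\sigma=0$.
\end{lem}

\begin{proof}
The set in \eqref{onto} is a convex cone. If it is not $\C^m$, it lies in a closed real half-space. It therefore suffices to find $k$ such that
\begin{equation}\label{sign}
\text{no unit vector }c\in\C^m\text{ satisfies }\ \re\sum_lc_lG_{z_l}k\ge0\ \text{ in }\Omega.
\end{equation}

Assume that $0\in\Omega$. Fix a nonzero function $0\le k_0\in C_c^\infty(\R^n)$ supported in $\{|x|<1/m\}$. We claim that $k_0(x/\delta)$ satisfies \eqref{sign} for small $\delta$.

Let $u_l^\delta$ solve the Neumann problem $\zeta_l^2u-\Delta u=k_0$ in $\Omega/\delta$. Since $\re\zeta_l^2\ge0$ and $\zeta_l\ne0$, these functions are bounded in $H^1$. As $\delta\to0$, they converge weakly on bounded sets to the unique solution $u_l\in H^1(\R^n)$, which is a Schwartz function. If the claim fails along a sequence $\delta\to0$, we obtain $c\ne0$ such that $\re\sum c_lu_l\ge0$ in $\R^n$.

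Integrate in $x_2,\dots,x_n$. For $x_1>1$, the integral of $u_l$ is $C_le^{-\zeta_lx_1}$, where
\[
C_l=\frac1{2\zeta_l}\int_{\R^n}e^{\zeta_ly_1}k_0(y)\,dy.
\]
We have $C_l\ne0$, because $\cos(ly_1)>0$ on the support of $k_0$. Thus $\re\sum c_lC_le^{-ilx_1}\ge0$ for $x_1>1$. A nonnegative trigonometric polynomial of mean zero vanishes identically. Hence $c=0$, and this contradiction proves the claim.

By compactness of the unit sphere, \eqref{sign} is an open condition on $k\in L^2(\Omega)$. We may therefore take $k=k_0(\cdot/\delta)+\eta$ with a small constant $\eta>0$. This function is nonconstant but constant on an open set, so it is not analytic.

Finally, choose $\psi\ge0$ with $F_\psi(z_l)=-F_1(z_l)$ for all $l$, and let $\sigma$ be a small positive multiple of $1+\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}
We treat the three assertions in turn. Each will hold for all small $\eps=\sqrt\rho$.

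\smallskip
(I) Apply Lemma \ref{lem:onto} with $a=m+1$. The points $z_l$ are distinct and lie in the open first quadrant. The assertion follows from Lemma \ref{lem:suff}(i) and Proposition \ref{prop:generic}.

\smallskip
(II) Apply Lemma \ref{lem:onto} with $m=a=1$, so that $z_1=i\omega_0$ with $\omega_0=2/\delta^2$. Consider the real Fr\'echet space
\[
Y=\{\sigma\in C^\infty(\overline\Omega):\ \partial_\nu\sigma=0,\ F_\sigma(i\omega_0)=0\}.
\]
Its open subset $\{0<\sigma<1\}$ is nonempty. Each of the conditions
\[
F_\sigma'(i\omega_0)=0,\qquad F_\sigma(il\omega_0)=0\quad(l=2,3,\dots)
\]
defines a closed subspace of $Y$. We claim that these subspaces are proper.

Otherwise $\partial_zG_zk|_{z=i\omega_0}$, or some $G_{il\omega_0}k$, would be a complex linear combination of $G_{i\omega_0}k$ and $G_{-i\omega_0}k$. Since $k$ is not analytic, it has nonzero components in infinitely many eigenspaces of $-\Delta$. So one of the rational functions
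\[
\frac{\lambda}{(i\omega_0+\lambda)^2},\qquad \frac{il\omega_0}{il\omega_0+\lambda}
\]
would agree with a linear combination of $(\lambda\pm i\omega_0)^{-1}$ at infinitely many $\lambda$. A comparison of poles shows that this is impossible.

By Baire's theorem, some $\sigma_0\in Y$ with $0<\sigma_0<1$ lies in none of these subspaces. By \eqref{onto}, there is $\psi\in C_c^\infty(\Omega)$ with $F_\psi(i\omega_0)=F'_{\sigma_0}(i\omega_0)$. The family $\sigma_0+\tau\psi$ satisfies the hypotheses of Lemma \ref{lem:suff}(ii) at $\tau_0=0$. Theorem \ref{thm:hopf} gives periodic solutions, and they are positive because they are uniformly close to the equilibrium.

\smallskip
(III) By scaling we may take $\Omega=(0,\pi)$. For $\tau$ near $\tau_0=18/325$, define $\sigma$ by
\[
4\sigma=\tau+\tfrac25(1-\cos x)^3
=\tau+1-\tfrac32\cos x+\tfrac35\cos2x-\tfrac1{10}\cos3x.
\]
Then $0<\sigma<1$. Recall that $G_z\cos lx=\frac{z}{z+l^2}\cos lx$. Formulas \eqref{F} and \eqref{Gamma} make sense when $k$ is a finite positive measure on $[0,\pi]$, and we first work with measures.

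Put $q(z)=(z+1)(z+4)(z+9)$. For the Dirac mass $k=\delta_0$ we find
\[
4F(z)=\tau+\frac{36}{q(z)}.
\]
At $\tau=\tau_0$ this equals $\tau_0(z+14)(z^2+49)/q(z)$. Since $q(7i)=-650$ and $q'(7i)=-98(1-2i)$,
\begin{equation}\label{phase}
1/F'(7i)\ \text{ is a positive multiple of }\ 1+2i.
\end{equation}
Also $\partial_\tau F=1/4$. Thus the conditions on $F$ in Lemma \ref{lem:suff}(ii) hold with $\omega_0=7$, and the third zero is negative.

For general $k$, the function $qF$ is a polynomial of degree at most three whose coefficients depend continuously on four moments of $k$. Hence the same properties hold for all $k$ weakly close to $\delta_0$, at a point $(\tau_k,\omega_k)$ that depends continuously on $k$. The corresponding $\Gamma$ is also weakly continuous in $k$.

Now take $k=\delta_0+\mu\delta_{\pi/2}$ with small $\mu>0$. The equation $F(i\omega_k)=0$ says that
\[
(G_{i\omega_k}\sigma)(0)=-\mu\,(G_{i\omega_k}\sigma)(\pi/2).
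\]
So $v_1=O(\mu)$ at $x=0$, and consequently $v_2=O(\mu)$ everywhere. In \eqref{Gamma}, only the first term, evaluated at $x=\pi/2$, contributes at order $\mu$. We obtain
\[
\Gamma=\mu\,\sigma(\pi/2)\big(2|\xi|^2(1-\xi)+\xi^2(1-\overline\xi)\big)+o(\mu),
\]
where, at $\tau=\tau_0$,
\[
\xi=\frac{(G_{7i}\sigma)(\pi/2)}{\sigma(\pi/2)}=\frac{196-84i}{148}=\frac{49-21i}{37}.
\]
The expression in parentheses equals $|\xi|^2(2+\xi/\overline\xi-3\xi)$, and $\xi/\overline\xi=(20-21i)/29$. Moreover,
\[
\re\big((1+2i)(2+\xi/\overline\xi-3\xi)\big)=2+\frac{62}{29}-\frac{273}{37}<0.
\]
By \eqref{phase}, $\re\big(\Gamma/F'(i\omega_k)\big)<0$ for small $\mu>0$.

Fix such a $\mu$, and replace $k$ by a smooth positive function that is weakly close enough to it. Lemma \ref{lem:stable} then applies, and the proof is complete. \hfill$\Box$

\section{Separate zones: Proof of Theorem \ref{thm:large}}

When $\rho$ is large, the susceptibles are well mixed, and they couple distant parts of the habitat. We first derive the limiting eigenvalue problem. Let $j,\kappa\in C^\infty(\overline\Omega)$ be positive, with $\partial_\nu j=0$ and
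\begin{equation}\label{adm2}
\kappa(1+j)+j^2\Delta j>0\quad\text{on }\overline\Omega.
\end{equation}
For $\re\zeta>0$, let $w=T_\zeta p$ solve
\[
\zeta j^2w-\operatorname{div}(j^2\nabla w)=\kappa(p-w),
\]
and set
\[
H(\zeta)=\int_\Omega(1+jT_\zeta1).
\]
This function is holomorphic. It is positive for $\zeta>0$ by the maximum principle, so it does not vanish identically.

\begin{lem}\label{lem:shadow}
If $H$ has a zero with positive real part, then for all large $\rho$ there are smooth positive $\beta,\gamma$ with $\cR_0>1$ whose endemic equilibrium has an eigenvalue with positive real part.
\end{lem}

\begin{proof}
Take $J=j/\rho$ and $K=\kappa/\rho^2$. The left side of \eqref{adm}, multiplied by $\rho^2$, tends uniformly to that of \eqref{adm2}. So Lemma \ref{lem:data} applies for large $\rho$.

With $z=\zeta/\rho$, the eigenvalue problem becomes $p+\mathcal Mp=0$, where
\[
\mathcal Mp=(1-\rho^{-1})\,G_{\zeta/\rho}(jT_\zeta p).
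\]
As $\rho\to\infty$, $\mathcal M$ tends in operator norm to $p\mapsto G_0(jT_\zeta p)$, locally uniformly in $\zeta$. In particular $\Pi\mathcal M\to0$. The function
\[
p=1-(\mathrm{Id}+\Pi\mathcal M)^{-1}\Pi\mathcal M1
\]
satisfies $\Pi(p+\mathcal Mp)=0$ and tends to $1$. The remaining equation is $\int_\Omega(p+\mathcal Mp)=0$. Its left side is holomorphic in $\zeta$ and tends locally uniformly to $H$. Hurwitz's theorem gives the result.
\end{proof}

We shall build $\Omega$ as a thin tube whose cross-section is proportional to a function $A(x)$. By a {\it zone} we now mean a compact interval carrying smooth positive functions $A,j,\kappa$ such that
\begin{equation}\label{adm3}
\kappa(1+j)+j^2(Aj')'/A>0.
\end{equation}
Its {\it response} is $\int A(1+jw)\,dx$, where $w$ equals $1$ at both endpoints and solves
\begin{equation}\label{ode}
\zeta Aj^2w-(Aj^2w')'=A\kappa(1-w).
\end{equation}
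The response is holomorphic near $\{\re\zeta\ge0\}$ and positive for $\zeta>0$.

\begin{lem}\label{lem:three}
There are three zones whose responses satisfy $H_1+H_2+H_3=0$ at some $\zeta_0$ with $\re\zeta_0>0$.
\end{lem}

\begin{proof}
Let $a\in\{0,1\}$ and $b,T,j_0,\mu>0$. On $[0,bT]$ take
\[
A=e^{bx+2ax/b},\qquad j=j_0e^{-bx-ax/b},\qquad\kappa=\mu j^2.
\]
In the variable $y=x/b$, equation \eqref{ode} at $\zeta=i$ is
\[
iw-b^{-2}w_{yy}+w_y=\mu(1-w),\qquad w(0)=w(T)=1.
\]
It does not involve $j_0$. For $\mu=0$, the solution is $C_1e^{m_1y}+C_2e^{m_2(y-T)}$. As $b\to\infty$ we have $m_1\to-i$, $m_2/b^2\to1$ and $C_1\to1$, while $C_2$ stays bounded. Hence $w\to e^{-iy}$ in $L^1(0,T)$.

Taking $b$ large and then $\mu$ small, we see that the response at $\zeta=i$ is
\[
\int_0^{bT}A\,dx+j_0b\,\Theta,
\]
where $\Theta$ is independent of $j_0$ and as close as we wish to $\int_0^Te^{(a-i)y}dy$.

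First let $a=1$ and $T=2\pi$. The last integral is $(e^{2\pi}-1)/(1-i)$, which lies in the open first quadrant. Condition \eqref{adm3} holds if $j_0$ is small. This gives a zone with
\[
\alpha:=\arg H_1(i)\in(0,\pi/2).
\]

Next let $a=0$ and $0<T<2\pi$. Then $Aj'$ is constant, so \eqref{adm3} holds for every $j_0$. The integral is $2\sin(T/2)e^{-iT/2}$. With suitable values of $T$ and large $j_0$, we obtain zones with
\[
\arg H_2(i)\in(-\pi/2,0),\qquad \arg H_3(i)\in(-\pi,-\pi+\alpha).
\]

The three angular gaps between the numbers $H_l(i)$ are all less than $\pi$. So the origin lies in the interior of their convex hull. This remains true at a point $\zeta_0$ near $i$ with $\re\zeta_0>0$. Multiplying $A$ by a positive constant preserves \eqref{adm3} and multiplies the response by that constant. Three suitable constants make the sum vanish at $\zeta_0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:large}.}
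In both steps below, the energy bounds are locally uniform for $\re\zeta>0$. Pointwise convergence of the holomorphic functions involved is therefore locally uniform, and Hurwitz's theorem can be used.

{\it Step 1: joining the zones.} Translate the three zones into an interval $(0,\ell)$, leaving gaps of length $\eta$ between them and at both ends. Extend $j$ and $\kappa$ to smooth positive functions on $[0,\ell]$, with $j$ constant near $0$ and $\ell$. Extend $A$ as $r^{n-1}$, where $r$ is smooth and positive in $(0,\ell)$, equals $\sqrt x$ near $0$, and equals $\sqrt{\ell-x}$ near $\ell$. We can keep $A$ and $j$ bounded independently of $\eta$.

Let $\chi\ge0$ be smooth on $[0,\ell]$ and vanish exactly on the three zones. Replace $\kappa$ by $\kappa+\Lambda\chi$. Since \eqref{adm3} is strict on the zones, it holds on all of $[0,\ell]$ for large $\Lambda$.

Let $V$ be the space of functions with $\int_0^\ell A(|u|^2+|u'|^2)<\infty$. Let $w=1-u$ be the weak solution of \eqref{ode} in $V$, that is,
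\[
\int_0^\ell A\big((\zeta j^2+\kappa+\Lambda\chi)u\overline\varphi+j^2u'\overline\varphi'\big)
=\zeta\int_0^\ell Aj^2\overline\varphi\qquad\text{for all }\varphi\in V.
\]
Taking $\varphi=u$ bounds both $\|u\|_V$ and $\Lambda\int A\chi|u|^2$ independently of $\Lambda$. Every weak limit of $u$ as $\Lambda\to\infty$ therefore vanishes on the gaps and solves the Dirichlet problem in each zone. Hence
\[
\widetilde H(\zeta):=\int_0^\ell A(1+jw)\longrightarrow H_1+H_2+H_3+\int_{\rm gaps}A(1+j).
\]
The last term is $O(\eta)$. By Lemma \ref{lem:three}, we can fix $\eta$ small and then $\Lambda$ large so that $\widetilde H$ has a zero with positive real part. From now on $\kappa$ includes the term $\Lambda\chi$.

{\it Step 2: thickening the interval.} We use the classical thin-domain limit (compare \cite{HR}). The domain
\[
\Omega_\delta=\{(x,y)\in(0,\ell)\times\R^{n-1}:\ |y|<\delta r(x)\}
\]
is smooth, because its ends are paraboloids. Define
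\[
j_\delta=j+\tfrac12\big(|y|^2-\delta^2r^2\big)g_\delta,\qquad
g_\delta=\frac{r'j'}{r(1+\delta^2r'^2)}.
\]
The function $g_\delta$ vanishes near both ends, so $j_\delta$ is smooth. On the lateral boundary, its derivative along the normal vector $(-\delta r',y/|y|)$ is
\[
-\delta r'(j'-\delta^2rr'g_\delta)+\delta rg_\delta=0.
\]
As $\delta\to0$, we have uniformly
\[
j_\delta\to j,\qquad\Delta j_\delta\to j''+(n-1)r'j'/r=(Aj')'/A.
\]
Thus $(j_\delta,\kappa)$ satisfies \eqref{adm2} in $\Omega_\delta$ for small $\delta$.

Let $w_\delta=T_\zeta1$ for these data, and rescale $y$ so that $\Omega_\delta$ becomes $\Omega_1$. The energy estimate shows that $w_\delta$ is bounded in $H^1(\Omega_1)$ and that its $y$-gradient is $O(\delta)$ in $L^2$. Any weak limit depends only on $x$ and belongs to $V$. Testing with functions of $x$ identifies it with the solution $w$ of Step 1. Consequently $\delta^{1-n}H$ converges to $\widetilde H$ times the volume of the unit ball of $\R^{n-1}$.

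For a fixed small $\delta$, the function $H$ of the domain $\Omega_\delta$ therefore has a zero with positive real part. Lemma \ref{lem:shadow} and Proposition \ref{prop:generic} complete the proof. \hfill$\Box$

\section{Comparable diffusion rates: Proof of Theorem \ref{thm:medium}}

Let $(p,w)$ solve \eqref{lin} with $\re z\ge0$ and $z\ne0$. We show that $w=0$, which gives $p=0$ by \eqref{p}.

Write $\zeta=\rho z=|\zeta|e^{2i\theta}$ with $|\theta|\le\pi/4$, so that $c:=\cos\theta\ge1/\sqrt2$. Put
\[
a=|\zeta|^{1/2}\|Jw\|,\qquad b=|\zeta|^{1/2}\|p\|,\qquad B=\|\nabla p\|.
\]
Testing the second equation of \eqref{lin} with $\overline{w-p}$ gives
\[
\zeta\|Jw\|^2+\|J\nabla w\|^2+\int_\Omega K|p-w|^2
=\zeta\int_\Omega J^2w\overline p+\int_\Omega J^2\nabla w\cdot\nabla\overline p.
\]
The last integral has modulus at most $c\|J\nabla w\|^2+B^2/(4c)$. Multiply the identity by $e^{-i\theta}/c$ and take real parts. This yields
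\begin{equation}\label{energy}
a^2\le E+\tfrac12B^2,\qquad
E:=\frac1c\re\Big(e^{-i\theta}\zeta\int_\Omega J^2w\overline p\Big).
\end{equation}

{\it Case 1: $1/2\le\rho\le1$.} We have $p=(1-\rho)\zeta(\zeta-\rho\Delta)^{-1}(Jw)$, and $|\zeta+\rho\lambda|^2\ge|\zeta|^2+\rho^2\lambda^2$ for $\lambda\ge0$. Expansion in eigenfunctions of $-\Delta$ gives
\[
b\le(1-\rho)a\le\frac a2,\qquad B^2\le\frac{(1-\rho)^2}{2\rho}a^2\le\frac{a^2}4.
\]
Since $E\le\sqrt2\,ab$, inequality \eqref{energy} gives $a^2\le\big(\frac1{\sqrt2}+\frac18\big)a^2$. Hence $a=0$.

{\it Case 2: $1<\rho\le5$.} Testing the first equation of \eqref{lin} with $\rho\overline p$ gives
\[
\frac1c\re\Big(e^{-i\theta}\zeta\int_\Omega Jw\overline p\Big)=-\frac{b^2+\rho B^2}{\rho-1}.
\]
In $E$, write $J^2=\frac12J+(J-\frac12)J$ and use $|J-\frac12|\le\frac12$. Then \eqref{energy} implies
\[
a^2+\frac{b^2+\rho B^2}{2(\rho-1)}\le\frac{ab}{\sqrt2}+\frac{B^2}2\le a^2+\frac{b^2}8+\frac{B^2}2.
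\]
Since $2(\rho-1)\le8$ and $\rho/(\rho-1)>1$, we must have $B=0$. So $p$ is constant, and \eqref{lin} gives $p=(1-\rho)Jw$. It follows that $E\le0$, and \eqref{energy} gives $a=0$.

We saw in Section 2 that $0$ is not an eigenvalue. Hence all eigenvalues have negative real part. The linearization is sectorial with compact resolvent, so local asymptotic stability follows from the principle of linearized stability \cite{He}. \hfill$\Box$

\section{Conclusion}

Recurrent epidemics are usually attributed to seasonal forcing, temporary immunity or other explicit delays. Model \eqref{sis} contains none of these, and without diffusion it reduces to a logistic equation at each point. Our results show that spatial variation of risk, together with unequal mobility, is enough to sustain oscillations. The number $\cR_0$ decides whether the disease can invade, but it does not decide whether the prevalence settles down.

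When infected individuals move much faster than susceptible ones, oscillations can occur in any habitat (Theorem \ref{thm:small}). The infection in a nearly critical zone reacts quickly to the density of susceptibles, which it depletes in one place and restores in another. Diffusion carries this effect back with a lag. In the example on the interval, three Fourier modes play the part of the three immune classes of \cite{HSV}. When infected individuals move much more slowly, the lag can instead come from their passage along a widening habitat (Theorem \ref{thm:large}). No arrangement of zones destabilizes the equilibrium if $1/2\le d_S/d_I\le5$ (Theorem \ref{thm:medium}).

Two questions are left open. We do not know whether the equilibrium is globally attracting in a range of $d_S/d_I$ around $1$ that is independent of $\Omega$, $\beta$ and $\gamma$. Nor do we know whether it can be unstable on an interval, or in a convex domain, when $d_S>d_I$.

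\end{document}
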